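# Exact k-means from logarithmically many same-cluster queries, with no margin assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oracle tells us whether two points lie in the same cluster of an optimal $k$-means clustering of $n$ points in $\mathbb R^d$. Previous algorithms that make few queries either assume a margin between clusters or recover the clustering only approximately. We give a polynomial-time algorithm that recovers the oracle's clustering exactly, on every instance, with $\tilde O(kd\log n+k^2d)$ queries. We also show that $\Omega(kd\log(n/kd))$ queries are necessary. The main observation is that optimality itself limits how many points can lie near a cluster boundary.

## 1. Introduction

Let $P$ consist of $n$ points in $\mathbb R^d$, with repetitions allowed, and let $k\ge2$. The $k$-means cost of a partition of $P$ into $k$ clusters is the sum of squared distances from the points to the centroids of their clusters. We assume that $P$ has more than $k$ distinct points, so the optimal cost $\mathrm{OPT}$ is positive.

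In the model of Ashtiani, Kushagra and Ben-David [1], an oracle fixes an optimal clustering and answers questions of the form "are $x$ and $y$ in the same cluster?". Trivially, $nk$ queries recover the clustering. The basic question is whether far fewer suffice to solve this NP-hard problem in polynomial time.

### Previous results

We state bounds for constant failure probability.

- **Exact recovery of separated balls.** Suppose each cluster lies in a ball about its centroid that contains no other points even after expansion by a factor $1+\gamma$. Then $O(k\log n+\gamma^{-4}k^2\log k)$ queries suffice [1].
- **Exact recovery with weaker margins.** Bressan, Cesa-Bianchi, Lattanzi and Paudice [4, 5] recover clusterings, not necessarily optimal, that have an ellipsoidal or convex-hull margin $\gamma$. The bound in [5] is $\mathrm{poly}(k,d,1/\gamma)(1+1/\gamma)^d\log n$. Exponential dependence on $d$ is necessary in their setting, unless stronger queries are allowed [6].
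- **Approximate cost without a margin.** Ailon, Bhattacharya, Jaiswal and Kumar [2] obtain cost $(1+\varepsilon)\mathrm{OPT}$ with $O(k^9/\varepsilon^4)$ queries.
- **Approximate recovery without a margin.** Gamlath, Huang and Svensson [3] obtain cost $(1+\varepsilon)\mathrm{OPT}$ and label a $1-\varepsilon$ fraction of the points correctly. They use $\tilde O(k^4d\log n/\varepsilon^4)$ queries, or $\tilde O((k^9+k^4d)/\varepsilon^4)$ independently of $n$.

Since points of different clusters can be very close, Gamlath et al. write that with a reasonable number of samples "the best we can hope for is to recover an approximately accurate solution". They also ask for an accurate clustering that assigns every point to its nearest center.

### New results

Logarithms are to base 2.

**Theorem 1.** *There is a randomized polynomial-time algorithm that, given $P$, $k$, $\delta\in(0,1/2)$ and a same-cluster oracle for any optimal $k$-means clustering of $P$, outputs exactly that clustering with probability at least $1-\delta$. It always makes at most*
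$$O\big((kd\,L^3\log n+k^2d\,L^4)\log(1/\delta)\big)$$
*queries, where $L=\Theta(\log(kd\log n))$.*

There is no assumption on margins, cluster sizes, aspect ratio or uniqueness of the optimum. The theorem improves the first bound of [3] while taking $\varepsilon=0$. In particular, it answers their nearest-center question for Euclidean $k$-means.

**Theorem 2.** *For all $k,d\ge2$ and $n\ge2kd$, there is a set of at most $n$ points in $\mathbb R^d$ on which exact recovery with probability $1/2$ requires at least $\frac{kd}{9}\log\frac n{kd}-1$ queries, regardless of running time.*

The bounds match up to $\mathrm{poly}(L)$ when $n\ge(kd)^2$ and $k=O(\log n)$. I do not know whether the additive term $k^2d$ is necessary for larger $k$. Section 7 also shows that Theorem 1 fails if the centers are restricted to a finite set, or if the target is merely a fixed point of Lloyd's algorithm.

### Idea of the proof

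Suppose many points lie near the boundary of a cluster. Move those that point in a common direction across the boundary, and recenter the cluster. The loss from moving them is linear in their number, while the gain from recentering is quadratic. Optimality therefore bounds the density of points near the boundary.

Given centers with error $t$, we write down a polytope of fractional assignments that contains the target. The density bound shows that every assignment in it has little uncertainty. We choose an assignment of nearly maximum uncertainty, use it as a prediction, and correct the prediction by importance sampling. This reduces the error by a constant factor. After $O(\log n)$ rounds, every assignment in the polytope rounds to the target.

We use several classical ideas. Lemma 4 is a many-point version of Hartigan's exchange criterion [7]. The initialization uses a variant of the Mettu–Plaxton radii [8]. The estimator combines control variates, Neyman allocation and the median trick, and its parameters are found by Frank–Wolfe steps [9].

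### Conventions

We assume $d\le n$, since otherwise the trivial algorithm proves Theorem 1. Set
$$\Lambda=\beta_0kd\log n,\qquad L=\log\Lambda,\qquad \kappa=\Lambda^{-2},\qquad \Gamma=d\log n+kd\log(2d).$$
The absolute constant $\beta_0\ge2$ is fixed in Section 5. The notation $\lesssim$ hides absolute constants that do not depend on $\beta_0$.

## 2. Consequences of optimality

Let $C_1,\dots,C_k$ be the target clusters. They are nonempty because $\mathrm{OPT}>0$. Let $n_j$ and $\mu_j$ be their sizes and centroids.

A *fractional assignment* is an array $q=(q_{xj})\ge0$ with $\sum_jq_{xj}=1$ for every $x\in P$. The target is the assignment $z_{xj}=\mathbf 1[x\in C_j]$. For centers $c=(c_1,\dots,c_k)$, put
$$\mathrm{cost}(q,c)=\sum_{x,j}q_{xj}\|x-c_j\|^2,\quad F(c)=\sum_x\min_j\|x-c_j\|^2,\quad \Phi(c)=\sum_jn_j\|c_j-\mu_j\|^2 .$$
For all $q$ and $c$,
$$\mathrm{cost}(q,c)\ge F(c)\ge\mathrm{OPT},\qquad \mathrm{cost}(z,c)=\mathrm{OPT}+\Phi(c).\tag{1}$$
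In particular, $a(x):=\min_i\|x-\mu_i\|$ equals $\|x-\mu_j\|$ for $x\in C_j$.

Define the *weight* and the *gap* of a pair $(x,j)$ by
$$w_{xj}=\frac{\|x-\mu_j\|}{\sqrt{n_j}},\qquad g_{xj}=\begin{cases}\|x-\mu_j\|^2-a(x)^2&x\notin C_j,\\ \min_{i\ne j}g_{xi}&x\in C_j.\end{cases}$$
The gap is the cost of changing whether $x$ belongs to cluster $j$ while the centers stay fixed.

### Density near a boundary

**Lemma 3.** *Any vectors $v_1,\dots,v_m\in\mathbb R^d$ have a subset $S$ with $(\sum_i\|v_i\|)^2\le7d\,\|\sum_{i\in S}v_i\|^2$.*

*Proof.* For a standard Gaussian vector $\xi$,
$$\frac{\sum_i\|v_i\|}{\sqrt{2\pi}}=\mathbb E\sum_i\langle v_i,\xi\rangle_+\le\mathbb E\|\xi\|\cdot\max_S\Big\|\sum_{i\in S}v_i\Big\|,$$
and $\mathbb E\|\xi\|\le\sqrt d$. ∎

**Lemma 4.** *If $S\subseteq C_j$ or $S\subseteq P\setminus C_j$, then*
$$\Big\|\sum_{x\in S}(x-\mu_j)\Big\|^2\le(n_j+|S|)\sum_{x\in S}g_{xj}.$$

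*Proof.* Let $v=\sum_S(x-\mu_j)$ and $N=n_j+|S|$. In the first case, move each point of $S$ to its nearest other centroid. In the second case, move $S$ into cluster $j$. The cost rises by $\sum_Sg_{xj}$.

The new $j$th cluster $C'$ has $|C'|\le N$ and $\sum_{C'}(x-\mu_j)=\pm v$. Shifting its center by $\pm v/N$ lowers the cost by
$$2\|v\|^2/N-|C'|\,\|v\|^2/N^2\ge\|v\|^2/N.$$
By optimality, the net change is nonnegative. ∎

Call $T\subseteq P$ a *block for $j$* if $|T|\le n_j$ and $T$ is either contained in $C_j$ or disjoint from it. Subsets of blocks are blocks.

**Lemma 5 (density).** *Let $\sigma>0$. If $T$ is a block for $j$ and $g_{xj}\le\sigma w_{xj}$ for all $x\in T$, then $\sum_{x\in T}w_{xj}\le14d\sigma$.*

*Proof.* Apply Lemma 3 to the vectors $x-\mu_j$, and Lemma 4 to the resulting subset. This gives
$$n_j\Big(\sum_Tw_{xj}\Big)^2\le7d\cdot2n_j\cdot\sigma\sum_Tw_{xj}.\qquad∎$$

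### The scale of the instance

The saving from opening an extra center at $y$ is
$$G(y)=\sum_x\big(a(x)^2-\|x-y\|^2\big)_+ .$$
Let $\lambda^*=\max_{y\in\mathbb R^d}G(y)$, so that $0<\lambda^*\le\mathrm{OPT}$.

**Lemma 6.**

(a) *For $i\ne j$, we have $n_j\|\mu_i-\mu_j\|^2\ge\lambda^*/7$.*

(b) *For $y\in\mathbb R^d$ and $R>0$, at most $14d\lambda^*/R^2$ points satisfy both $\|x-y\|\ge R$ and $\|x-y\|^2-a(x)^2\le R^2/(14d)$. In particular, each cluster has at most $14d\lambda^*/R^2$ points with $a(x)\ge R$.*

(c) *$\mathrm{OPT}\le14kd(1+\ln n)\lambda^*$.*

*Proof.* (a) Let $D=\|\mu_i-\mu_j\|$ and let $y$ maximize $G$. Write $\lambda^*=G_{\rm in}+G_{\rm out}$, splitting the sum according to membership in $C_j$. Replacing $\mu_j$ by $y$ and assigning $C_j$ to $\mu_i$ shows that $G_{\rm out}\le n_jD^2$.

Suppose $G_{\rm in}>0$. Let $S=\{x\in C_j:\|x-y\|<a(x)\}$ and $v=\sum_S(x-\mu_j)$. Assigning $S$ to its own centroid saves $G'=\|v\|^2/|S|\ge G_{\rm in}$. Assigning $C_j\setminus S$ to $\mu_i$ adds at most $n_jD^2+2\|v\|D$. Doing both uses $k$ centers, so
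$$G'\le n_jD^2+2\sqrt{G'n_jD^2}.$$
Hence $G'\le(1+\sqrt2)^2n_jD^2\le6n_jD^2$.

(b) Let $T$ be the set of such points, and suppose it is nonempty. Lemma 3 gives $S\subseteq T$ such that $v=\sum_S(x-y)$ has $\|v\|^2\ge|T|^2R^2/(7d)$. Opening the centroid of $S$ gives
$$\lambda^*\ge\frac{\|v\|^2}{|S|}-\frac{|S|R^2}{14d}\ge\frac{|T|R^2}{14d}.$$
For the last assertion, take $y=\mu_j$.

(c) By (b), the $m$th largest value of $a(x)^2$ in a cluster is at most $14d\lambda^*/m$. Sum over $m$ and over the clusters. ∎

Call $\lambda$ *good* if $\lambda^*\le\lambda\le2\lambda^*$. **Through Section 5, we assume that a good $\lambda$ is given.** Note that $a(x)^2\le G(x)\le\lambda$.

If $x\in C_i$ and $j\ne i$, then $\|x-\mu_j\|\ge\|\mu_i-\mu_j\|/2$. Lemma 6(a) therefore gives
$$\|\mu_i-\mu_j\|^2\ge\frac{\lambda}{14\min(n_i,n_j)},\qquad \|x-\mu_j\|^2\ge\frac{\lambda}{56\min(n_i,n_j)}.\tag2$$
Lemma 4 with $S=\{x\}$ then gives
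$$g_{xj}\ge\frac{\lambda}{56n^2}\qquad(x\notin C_j).\tag3$$

## 3. Finding every cluster

Let $\rho_m(y)$ be the distance from $y\in\mathbb R^d$ to its $m$th nearest point of $P$. Define
$$r(y)=\min_{1\le m\le n}\max\{\rho_m(y),\sqrt{\lambda/m}\}.$$
This function is 1-Lipschitz, is at least $\sqrt{\lambda/n}$, and can be computed without queries. The closed ball of radius $r(y)$ about $y$ contains at least $\lambda/r(y)^2$ points of $P$.

**Lemma 7.**

(a) *$a(x)\le3r(x)$ for all $x\in P$.*

(b) *$r(x)^2\ge\lambda/(504n_j)$ for $x\in C_j$.*

(c) *Each cluster has at most $112d\lambda/R^2$ points with $r(x)\ge R$.*

(d) *For every $y\in\mathbb R^d$, we have $\sum_{x:\,\|x-y\|\le6r(x)}r(x)^2\lesssim\lambda\Gamma$.*

*Proof.* (a), (b) Let $x\in C_j$ and $r=r(x)$. A point $x'$ within distance $r$ of $x$ that has $a(x')>2r$ contributes more than $3r^2$ to $G(x)\le\lambda$. So at least $2\lambda/(3r^2)$ points $x'$ of this ball have $a(x')\le2r$. The existence of one such point proves (a).

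If all these points lie in $C_j$, then $r^2\ge2\lambda/(3n_j)$. Otherwise $\|x-\mu_i\|\le3r$ for some $i\ne j$, and (2) gives $9r^2\ge\lambda/(56n_j)$. This proves (b).

(c) By Lemma 6(b), at least half of $C_i$ lies within $\sqrt{28d\lambda/n_i}$ of $\mu_i$. Therefore
$$r(\mu_i)^2\le28d\lambda/n_i.\tag4$$
If $r(\mu_i)\ge R/2$, then $n_i\le112d\lambda/R^2$. Otherwise, a point $x\in C_i$ with $r(x)\ge R$ has $a(x)\ge R/2$, and Lemma 6(b) applies.

(d) Let $D_i=\|y-\mu_i\|$. Divide the points in the sum into three classes, writing $C_i$ for the cluster of $x$.

*Points with $r(x)>2a(x)$.* The Lipschitz property gives $r(x)\le2r(\mu_i)$. By (4), these points contribute at most $112kd\lambda$ in total.

*Points with $r(x)\le2a(x)$ and $a(x)\le200dD_i$.* Here $D_i\le6r(x)+a(x)\le13a(x)$. For each $i$, the values $a(x)$ therefore lie in $O(\log 2d)$ dyadic ranges. By Lemma 6(b), each range contributes $O(d\lambda)$. The total is $O(kd\lambda\log2d)$.

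*Points with $r(x)\le2a(x)$ and $a(x)>200dD_i$.* Put $b(x)=\|x-y\|$. Then $|b(x)-a(x)|\le a(x)/(200d)$, which implies
$$b(x)^2-a(x)^2\le\frac{b(x)^2}{100d},\qquad r(x)\le4b(x),\qquad \tfrac14\sqrt{\lambda/n}\le b(x)\le2\sqrt\lambda .$$
By Lemma 6(b), at most $14d\lambda/R^2$ such points, over all clusters together, have $R\le b(x)<2R$. Each of the $O(\log n)$ dyadic ranges thus contributes $O(d\lambda)$. ∎

**Lemma 8 (initialization).** *With $O(k\Gamma\log k)$ queries and probability at least $0.9$, we can find points $y_j\in C_j$ and integers $\nu_j$, for all $j$ and up to relabeling, such that*
$$n_j\le\nu_j\le2n_j,\qquad \Phi(y_1,\dots,y_k)\le45^2kd\lambda.$$

*Proof.* Let $K$ be a sufficiently large constant times $\log k$. Process $P$ in a fixed order of nondecreasing $r(x)$. Sample each point independently with probability
$$p_x=\min\{1,Kr(x)^2/\lambda\}.$$
Maintain a list of representatives. Query a sampled point $x$ against each current representative $y$ with $\|x-y\|\le6r(x)$. If no answer is positive, make $x$ a new representative.

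*The sample is partitioned correctly.* If an earlier representative $y$ lies in the cluster of $x$, then $\|x-y\|\le a(x)+a(y)\le6r(x)$ by Lemma 7(a). So that pair is queried.

*Number of queries.* There are at most $k$ representatives, and those preceding $x$ are independent of whether $x$ is sampled. By Lemma 7(d), the expected number of queries is at most
$$k\max_y\sum_{x:\,\|x-y\|\le6r(x)}p_x\lesssim kK\Gamma .$$
Abort if the count exceeds 20 times this bound. This happens with probability at most $0.05$.

*Sizes.* Let $\hat n_j$ be the sum of $1/p_x$ over the sampled points of $C_j$. Its mean is $n_j$. By Lemma 7(b), each random summand is at most $504n_j/K$. Bernstein's inequality gives $|\hat n_j-n_j|\le n_j/3$ except with probability $2e^{-\Omega(K)}$. Set $\nu_j=\lceil3\hat n_j/2\rceil$.

*Representatives.* By Lemma 7(c), at least half of $C_j$ has $r(x)^2\le224d\lambda/n_j$. By Lemma 7(b), one of these points is sampled except with probability $e^{-\Omega(K)}$. The representative $y_j$ has the least radius among the sampled points of $C_j$. Hence $n_ja(y_j)^2\le9\cdot224\,d\lambda\le45^2d\lambda$.

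A union bound over $j$ finishes the proof. ∎

Assume from now on that initialization succeeded. Then **each $z_{xj}$ can be read with the single query $(x,y_j)$.** Define the candidate sets
$$N_j=\{x\in P:r(x)^2\ge\lambda/(504\nu_j)\}.$$
Parts (b) and (c) of Lemma 7 give
$$C_j\subseteq N_j,\qquad |N_j|\lesssim kd\,n_j.\tag5$$

## 4. Plausible assignments have little uncertainty

A *state* consists of centers $c$ and a number $t>0$. It is *valid* if $\Phi(c)\le t^2$. Let $\mathcal Q(c,t)$ be the polytope of fractional assignments $q$ such that

- $q_{xj}=0$ unless $x\in N_j$ and $\|x-c_j\|\le\sqrt\lambda+t$;
- $\sum_xq_{xj}\le\nu_j$ for every $j$;
- $\mathrm{cost}(q,c)\le F(c)+t^2$.

The algorithm knows all these linear constraints. For a pair $e=(x,j)$, put
$$\ell_e=\frac{\|x-c_j\|}{\sqrt{\nu_j}},\qquad u_e=q_e(1-q_e),\qquad h_e=\sqrt{u_e+\kappa^2},\qquad \psi_e=\frac{u_e}{h_e}.$$
Note that $\psi_e\le\min\{1,\sqrt{u_e},u_e/\kappa\}$. We measure the uncertainty of $q$ by
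$$W(q)=\sum_e\ell_e\psi_e .$$

**Lemma 9.** *If $(c,t)$ is valid, then $z\in\mathcal Q(c,t)$. Moreover, every $q\in\mathcal Q(c,t)$ satisfies*
$$\sum_j\sum_{x\notin C_j}g_{xj}q_{xj}\le8t^2,\qquad \sum_eg_eu_e\le16t^2.$$

*Proof.* The first assertion follows from (1), (5), $a(x)\le\sqrt\lambda$ and $\|c_j-\mu_j\|\le t$.

For $q\in\mathcal Q(c,t)$, (1) gives $\mathrm{cost}(q,c)\le\mathrm{cost}(z,c)+t^2\le\mathrm{OPT}+2t^2$. Reflect $\mu$ through $c$. By the parallelogram law,
$$\mathrm{cost}(q,\mu)+\mathrm{cost}(q,2c-\mu)=2\,\mathrm{cost}(q,c)+2\sum_{x,j}q_{xj}\|c_j-\mu_j\|^2\le2\,\mathrm{OPT}+8t^2 .$$
Since $\mathrm{cost}(q,2c-\mu)\ge\mathrm{OPT}$, we get $\mathrm{cost}(q,\mu)-\mathrm{OPT}\le8t^2$. This is the first inequality.

For the second, use $u_{xj}\le q_{xj}$ when $x\notin C_j$. When $x\in C_j$, use
$$g_{xj}u_{xj}\le g_{xj}(1-q_{xj})\le\sum_{i\ne j}g_{xi}q_{xi}.\qquad∎$$

Define
$$t_1=\frac{\kappa\sqrt\lambda}{105d},\qquad B(t)=\begin{cases}kdL&t\le t_1,\\ kd\log n+k^2dL&t>t_1.\end{cases}$$

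**Proposition 10.** *If $(c,t)$ is valid, then $W(q)\lesssim t\sqrt{B(t)}$ for every $q\in\mathcal Q(c,t)$.*

*Proof.* We first establish three estimates. For any set $E$ of pairs, Cauchy–Schwarz and Lemma 9 give
$$\sum_Ew_e\psi_e\le4t\Big(\sum_E\frac{w_e^2}{g_e}\Big)^{1/2}.\tag6$$

Call a pair *far* if $g_e>tw_e/\kappa$. Such a pair has $w_e\psi_e\le w_eu_e/\kappa\le g_eu_e/t$. Hence
$$\sum_{e\text{ far}}w_e\psi_e\le16t.\tag7$$

Now let $E$ be a union of $m\le k^2$ sets of the form $T\times\{j\}$, where $T$ is a block for $j$. We claim that
$$\sum_Ew_e\psi_e\lesssim t\sqrt{mdL}.\tag8$$
Far pairs are covered by (7). By Lemma 5, pairs with $g_e\le\kappa tw_e$ contribute at most $14md\kappa t\le14t$. The remaining pairs have $\kappa t<g_e/w_e\le t/\kappa$, so they fall into at most $4L+1$ ranges of the form $\sigma/2<g_e/w_e\le\sigma$. By Lemma 5, one range in one block contributes at most $28d$ to $\sum w_e^2/g_e$. Applying (6) proves (8).

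Put $\eta_j=\sqrt{n_j}\|c_j-\mu_j\|$. Then
$$\ell_{xj}\le w_{xj}+\eta_j/n_j,\qquad \eta_j\le t,\qquad \sum_j\eta_j\le t\sqrt k.\tag9$$

**Case $t\le t_1$.** Each $C_j$ is a block for $j$. By (8) and (9), pairs with $x\in C_j$ contribute $\lesssim t\sqrt{kdL}$ to $W(q)$.

For $x\notin C_j$, (2) gives $w_{xj}\ge\sqrt{\lambda/56}/n_j\ge\eta_j/n_j$. Thus $\ell_{xj}\le2w_{xj}$. Let $T_j$ consist of the points $x\notin C_j$ for which $(x,j)$ is not far. If $|T_j|\ge n_j$, applying Lemma 5 to $n_j$ of its points would give
$$\sqrt{\lambda/56}\le14dt/\kappa\le\sqrt\lambda/7.5,$$
which is false. So $T_j$ is a block for $j$, and (7) and (8) finish this case.

**Case $t>t_1$.** Only pairs with $x\in N_j$ contribute. By (5) and the size constraint,
$$\sum_x\psi_{xj}\le\sum_{x\in N_j}\sqrt{q_{xj}}\le\sqrt{|N_j|\nu_j}\lesssim n_j\sqrt{kd}.$$
The terms $\eta_j/n_j$ in (9) therefore contribute $\lesssim tk\sqrt d$. It remains to bound $\sum w_e\psi_e$.

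For $i\ne j$, let $D=\|\mu_i-\mu_j\|$ and
$$T_{ij}=\{x\in C_i:g_{xj}\le D^2/8\}.$$
Every $x\in C_i$ has $\langle x-\mu_j,\mu_i-\mu_j\rangle\ge D^2/2$. Lemma 4 therefore gives
$$|T_{ij}|^2D^2/4\le(n_j+|T_{ij}|)\,|T_{ij}|\,D^2/8 .$$
Hence $|T_{ij}|\le n_j$, and $T_{ij}$ is a block for $j$. By (8), the $k^2$ blocks $C_j$ and $T_{ij}$ contribute $\lesssim t\sqrt{k^2dL}$.

Every remaining pair has $x\in N_j\setminus C_j$ and, by (2), $g_{xj}>\lambda/(112n_j)$. Fix $j$.

- If $\|x-\mu_j\|\le2a(x)$, then $\|x-\mu_j\|\le6r(x)$ and $w_{xj}^2/g_{xj}\lesssim r(x)^2/\lambda$. By Lemma 7(d) with $y=\mu_j$, these terms sum to $O(\Gamma)$.
- Otherwise $g_{xj}\ge\frac34\|x-\mu_j\|^2$, so $w_{xj}^2/g_{xj}\le4/(3n_j)$. By (5), these terms sum to $O(kd)$.

By (6), the remaining pairs contribute $\lesssim t\sqrt{k\Gamma}\lesssim t\sqrt{B(t)}$. ∎

## 5. Reducing the error

By Proposition 10, there is an absolute constant $\beta_1$, independent of $\beta_0$, such that $W(q)+t\le\beta_1t\sqrt{B(t)}$. Since $B(t)\le2\Lambda^3$, we have $\kappa\sqrt{B(t)}\le\sqrt{2/\beta_0}$. Fix $\beta_0$ large enough that
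$$6\beta_1\kappa\sqrt{B(t)}\le1/24.\tag{10}$$

**Proposition 11.** *Let $(c,t)$ be valid, with $t>\sqrt\lambda/(30n)$. In polynomial time and with $O(L\,B(t))$ queries, we can compute centers $c'$ such that $(c',3t/4)$ is valid. The failure probability can be made at most $\Lambda^{-A}$ for any fixed constant $A$.*

*Proof.* Write $\mathcal Q=\mathcal Q(c,t)$ and $B=B(t)$.

**Step 1: choose a prediction.** Let
$$H(q)=\sum_e\ell_e\sqrt{q_e(1-q_e)+\kappa^2}.$$
Without queries, we find $q\in\mathcal Q$ such that
$$\langle\nabla H(q),q'-q\rangle\le t/2\qquad\text{for all }q'\in\mathcal Q.\tag{11}$$

To do so, set $M=nk(\sqrt\lambda+t)\kappa^{-3}$. The second derivative of $s\mapsto\sqrt{s(1-s)+\kappa^2}$ has magnitude at most $\kappa^{-3}$ on $[0,1]$. Only coordinates with $\ell_e\le\sqrt\lambda+t$ vary over $\mathcal Q$. Thus $M$ bounds both the variation of $H$ on $\mathcal Q$ and the magnitude of its second derivative along any segment in $\mathcal Q$, parametrized by $[0,1]$.

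Start anywhere in $\mathcal Q$ and test (11) by linear programming. If $q'$ violates it, replace $q$ by $q+\frac t{2M}(q'-q)$. This raises $H$ by at least $t^2/(8M)$. The process ends within $8M^2/t^2=\mathrm{poly}(n)$ steps.

We have $\partial H/\partial q_e=\ell_e(1-2q_e)/(2h_e)$. Since $z_e\in\{0,1\}$,
$$(z_e-q_e)^2=u_e+(1-2q_e)(z_e-q_e).$$
Taking $q'=z$ in (11) therefore gives
$$\sum_e\ell_e\frac{(z_e-q_e)^2}{h_e}\le W(q)+t\le\beta_1t\sqrt B.\tag{12}$$

**Step 2: estimate the correction to the centers.** For $e=(x,j)$, let $v_e\in(\mathbb R^d)^k$ have $j$th component $(x-c_j)/\sqrt{\nu_j}$ and all other components zero. Then $\|v_e\|=\ell_e$. We estimate
$$V=\sum_ez_ev_e,\qquad\text{whose components are}\qquad V_j=\frac{n_j(\mu_j-c_j)}{\sqrt{\nu_j}}.$$

Ignore pairs with $\ell_e=0$. Call a remaining pair *active* if $u_e>\kappa^2$, and *inactive* otherwise.

For an inactive pair, predict $z_e$ by rounding $q_e$ to a nearest integer $\bar q_e$. If this prediction is wrong, then $(z_e-q_e)^2/h_e\ge1/(4\sqrt2\kappa)$. By (10) and (12),
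$$\Big\|\sum_{e\text{ inactive}}(z_e-\bar q_e)v_e\Big\|\le6\kappa\beta_1t\sqrt B\le t/24.\tag{13}$$

If there are no active pairs, no sampling is needed. Otherwise let $Z=\sum_{\rm active}\ell_eh_e$. Active pairs have $h_e\le2\psi_e$, so $Z\le2W(q)$. Draw an active pair $e$ with probability $\ell_eh_e/Z$, query $z_e$, and set
$$X=\frac{Z}{\ell_eh_e}(z_e-q_e)v_e .$$
Then $\mathbb EX=\sum_{\rm active}(z_e-q_e)v_e$. By (12),
$$\mathbb E\|X\|^2=Z\sum_{\rm active}\ell_e\frac{(z_e-q_e)^2}{h_e}\le2\beta_1^2Bt^2 .$$
By Chebyshev's inequality, the mean $\bar X$ of $O(B)$ independent copies is within $t/24$ of $\mathbb EX$ with probability at least $0.9$. In that event, (13) shows that
$$\sum_{\rm inactive}\bar q_ev_e+\sum_{\rm active}q_ev_e+\bar X$$
is within $t/12$ of $V$.

Compute $O(L)$ independent estimates of this form. Except with probability $\Lambda^{-A}$, more than half are within $t/12$ of $V$. Choose an estimate $\hat V$ that is within $t/6$ of more than half of the estimates. One exists, and it satisfies $\|\hat V-V\|\le t/4$.

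**Step 3: update.** Set $c'_j=c_j+\hat V_j/\sqrt{\nu_j}$. Then
$$c'_j-\mu_j=\Big(1-\frac{n_j}{\nu_j}\Big)(c_j-\mu_j)+\frac{\hat V_j-V_j}{\sqrt{\nu_j}}.$$
Since $n_j\le\nu_j\le2n_j$, the triangle inequality gives
$$\sqrt{\Phi(c')}\le\tfrac12\sqrt{\Phi(c)}+\|\hat V-V\|\le3t/4.\qquad∎$$

## 6. Proof of Theorem 1

One *run* with parameter $\lambda$ proceeds as follows.

1. Apply Lemma 8. Set $c=(y_1,\dots,y_k)$ and $t=45\sqrt{kd\lambda}$.
2. While $t>\sqrt\lambda/(30n)$, apply Proposition 11 and replace $(c,t)$ by $(c',3t/4)$.
3. Find any $q\in\mathcal Q(c,t)$. Assign each $x$ to an index $j$ maximizing $q_{xj}$.

Abort if initialization does not produce exactly $k$ representatives, or if a later step cannot be carried out. The time and query bounds then hold for every $\lambda$, good or not.

**Correctness for good $\lambda$.** There are $O(\log n)$ rounds. With probability at least $0.8$, initialization succeeds and every state is valid. In the final state, (3) and Lemma 9 give
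$$\sum_j\sum_{x\notin C_j}q_{xj}\le\frac{56n^2}{\lambda}\cdot8t^2\le\frac{448}{900}<\frac12 .$$
Every point is therefore assigned to its target cluster.

**Queries in one run.** Only $O(L)$ rounds have $t>t_1$. The total is
$$O\big(k\Gamma\log k+L^2(kd\log n+k^2dL)+kdL^2\log n\big)=O(kdL^2\log n+k^2dL^3).$$

**Finding a good $\lambda$.** There is a deterministic polynomial-time constant-factor approximation algorithm for Euclidean $k$-means [10]. Let $U$ be the cost it returns. By Lemma 6(c) and $\lambda^*\le\mathrm{OPT}$, one of the first $O(L)$ values $U,U/2,U/4,\dots$ is good.

Perform $O(\log(1/\delta))$ independent runs for each of these values. With probability at least $1-\delta$, the resulting list of partitions contains the target.

While two distinct partitions remain on the list, query a pair of points on which they disagree and discard the contradicted partition. This never discards the target and costs at most one query per run. The total number of queries is as claimed.

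**Precision.** For rational input, polynomially many bits suffice. Choose rational guesses for $\sqrt\lambda$ in ratio $5/4$, and round the initial $t$ up. Replace $\ell_e$ by a rational in $[\|v_e\|,2\|v_e\|]$. Compute gradients to additive error $t/\mathrm{poly}(n)$. Use sampling probabilities within a factor 2 of those specified, and reweight by the probabilities actually used. Finally, round each new center within distance $t/(100n)$ and shrink $t$ by $4/5$ instead of $3/4$. These changes affect only absolute constants. ∎

## 7. Lower bounds

### Proof of Theorem 2

Let $b=\lfloor d/2\rfloor$ and $s=\lfloor k/2\rfloor$. Let $m$ be the largest even integer with $sbm\le n-1$. Then
$$m\ge\frac{4n}{kd}-3\ge\frac{2n}{kd}\ge4,\qquad sb\ge\frac{kd}9 .$$

**The gadget.** In each of $b$ mutually orthogonal planes, place a regular $m$-gon on the unit circle. A partition of these points has cost $bm-\sum_A\mathrm{val}(A)$, where the sum is over its nonempty parts and
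$$\mathrm{val}(A)=\frac{\|\sum_{x\in A}x\|^2}{|A|}.$$
Put $\tau=4/(m\sin^2(\pi/m))$. We claim that a partition into $p$ nonempty parts has total value at most $(p-1)\tau$.

Among sets of $\alpha m$ vertices of one polygon, consecutive vertices maximize the norm of the sum. This is because the vertices with the largest projections onto any given direction can be chosen consecutive. The maximum is $\sin(\pi\alpha)/\sin(\pi/m)$. So if $A$ contains a fraction $\alpha_i$ of polygon $i$, then
$$\mathrm{val}(A)\le\frac\tau4\cdot\frac{\sum_i\sin^2(\pi\alpha_i)}{\sum_i\alpha_i}.$$
We use the inequality $\sin(\pi\alpha)\le4\alpha(1-\alpha)$ on $[0,1]$, which follows from the product formula for the cosine.

- For $p=1$, the value is zero.
- For $p=2$, let $\bar\alpha$ be the average of the $\alpha_i$ for one part. By concavity, the total value is at most
$$\frac\tau4\cdot\frac{\sum_i\sin^2(\pi\alpha_i)}{b\bar\alpha(1-\bar\alpha)}\le\tau\,\frac{\sum_i\alpha_i(1-\alpha_i)}{b\bar\alpha(1-\bar\alpha)}\le\tau.$$
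- For $p\ge3$, we have $\sin^2(\pi\alpha)\le16\alpha^2(1-\alpha)^2\le\frac{64}{27}\alpha$. The total value is at most $\frac{16}{27}p\tau\le(p-1)\tau$.

This proves the claim. For $p=2$, equality holds whenever one part takes $m/2$ consecutive vertices from every polygon. There are $m^b/2$ such partitions.

**The instance.** Take $s$ translates of the gadget, and one isolated point if $k$ is odd. Place these components so far apart that no optimal cluster meets two of them.

The gadgets then share $2s$ clusters. By the claim, the cost is at least $s(bm-\tau)$. This is attained by splitting each gadget in any of the $m^b/2$ ways above. Hence the number of optimal clusterings is at least
$$(m^b/2)^s\ge(m/2)^{sb}\ge\Big(\frac n{kd}\Big)^{kd/9}.$$

Choose the target uniformly among them. Once its random bits are fixed, an algorithm making at most $Q$ queries has at most $2^Q$ possible outputs. Success with probability $1/2$ therefore requires $Q\ge\frac{kd}9\log\frac n{kd}-1$. ∎

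### Two limits of Theorem 1

Suppose the target can be any of the $n$ partitions $\{\{p\},P\setminus\{p\}\}$, and choose $p$ uniformly. The path on which all answers are "yes" touches at most $2Q$ points. The success probability is therefore at most $(2Q+1)/n$, and $\Omega(n)$ queries are needed. This standard obstruction (see [5, 11]) arises in both of the following settings.

**Restricted centers, even for $k=d=2$.** Let $P$ be a regular $n$-gon on the unit circle. Allow only the centers $0$ and $\rho p$ for $p\in P$, where $\max\{\sqrt2,2\cos(2\pi/n)\}<\rho<2$.

The centers $\{0,\rho p\}$ separate $p$ from all other points, with no ties, at a cost below $n$ that does not depend on $p$. Two nonzero centers $y,y'$ have cost
$$n(1+\rho^2)-\sum_x|\langle x,y-y'\rangle|\ge n(1+\rho^2-\sqrt2\rho)>n.$$
So all $n$ singleton partitions are optimal. In the finite-metric setting of [3], exact recovery thus needs $\Omega(n)$ queries.

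**Fixed points of Lloyd's algorithm, with $d=O(\log n)$.** For even $n\ge12$, take $P=\{\pm v_1,\dots,\pm v_{n/2}\}$, where the $v_i$ are unit vectors with $|\langle v_i,v_j\rangle|\le1/4$ for $i\ne j$. Normalized random sign vectors give such a family in dimension $O(\log n)$.

The partition $\{\{p\},P\setminus\{p\}\}$ has centroids $p$ and $-p/(n-1)$. Every other point has squared distance at least $1.5$ from the first and at most $1.21$ from the second. So all $n$ singleton partitions are Voronoi partitions of their own centroids, and recovering such a partition needs $\Omega(n)$ queries.
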